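\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Orthogonality of multivariable Bessel polynomials]{Orthogonality of the multivariable Bessel polynomials from their second order eigenoperator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as' orthogonality theorem for the multivariable Bessel polynomials is given a short proof. It uses only the second order operator that defines these polynomials, and multiplication by $x_1+\cdots+x_n$. No higher order eigenoperators, Dunkl operators or limit transitions are needed. The proof covers all square integrable Bessel polynomials, and the same method yields their norms.
\end{abstract}

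\maketitle

\section{Introduction}
In one variable, the Bessel polynomials are the polynomial eigenfunctions of $x^2d^2/dx^2+(ax+2)d/dx$. They go back to Bochner \cite{Boc29} and to Krall and Frink \cite{KF49}. Halln\"as \cite{Hal09} generalised them to symmetric polynomials $Y_\lambda$ in $n$ variables, labelled by partitions, which diagonalise
\begin{equation*}
	D^B=\sum_{i=1}^n x_i^2\frac{\partial^2}{\partial x_i^2}+\sum_{i=1}^n(ax_i+2)\frac{\partial}{\partial x_i}+2\kappa\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}.
\end{equation*}
Up to an additive constant, a gauge transformation and a change of variables, $-D^B$ is the Hamiltonian of the hyperbolic Sutherland model in a Morse potential, whose discrete spectrum was found by Inozemtsev and Meshcheryakov \cite{IM86}. The inner product belonging to this model is, for real $f$ and $g$,
\begin{equation*}
	\langle f,g\rangle=\int_{\mathbb{R}_+^n}fg\,W\,dx,\qquad W=\prod_{i=1}^n x_i^{a-2}e^{-2/x_i}\prod_{i<j}|x_i-x_j|^{2\kappa}.
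\end{equation*}
The main result of \cite{Hal09}, Theorem 7.1, states that the $Y_\lambda$ with $|\lambda|\leq m$ are pairwise orthogonal whenever
\begin{equation}\label{range}
	\kappa\geq 0,\qquad a<1-2m-2\kappa(n-1).
\end{equation}
We give a new proof of this theorem, with $|\lambda|\leq m$ relaxed to $\lambda_1\leq m$. We then recover the norm formula in Proposition 7.1 of \cite{Hal09}.

The difficulty is that the spectrum of $D^B$ is degenerate. For example, $Y_{(3,3)}$ and $Y_{(4,1,1)}$ have the same eigenvalue for all $a$ and $\kappa$, so the symmetry of $D^B$ does not by itself give their orthogonality. For Jacobi polynomials associated with root systems there are two established remedies, both surveyed by Koornwinder \cite{Koo94}. One can construct higher order eigenoperators, as did Heckman and Opdam \cite{HO87} and Heckman \cite{Hec91}, or one can remove the degeneracy by a $q$-deformation. The proof in \cite{Hal09} takes the first route. It realises the $Y_\lambda$ as limits of $BC_n$ Jacobi polynomials, takes the limit of Heckman's operators, proves that the resulting operators are symmetric, and separates their joint spectrum by a Harish-Chandra isomorphism. The norms are then derived from an evaluation formula of Opdam \cite{Op89} and recurrence relations of van Diejen \cite{vD99}. The later orthogonality relation on the torus \cite{Hal10} is deduced from these results.

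Our starting point is that, for generic parameters, $D^B$ does separate the partitions obtained by adding one box to a given partition. This suggests an induction on the number of boxes. To carry it out we need to know only which $Y_\tau$ can occur in $(x_1+\cdots+x_n)Y_\mu$, and this is settled by one commutator.

Several ingredients have precedents. Adding a box by multiplying and then selecting an eigenspace is the idea behind translation functors, which Sergeev and Veselov \cite{SV14} applied to Jack--Laurent functions using the higher integrals. Commutators of operators that add and remove boxes are familiar from Stanley's differential posets \cite{Sta88}, from Kerov's operators (see Petrov \cite{Pet11}) and from the affine Yangian of $\mathfrak{gl}_1$ (see Tsymbaliuk \cite{Tsy17}). The partial fraction expansion in Section 5 is of the kind introduced by Kerov \cite{Ker00}. Continuation in the parameters, and the passage from a recurrence relation to norms, are standard devices, and both appear in \cite{Hal09}. I have not found the arguments for Proposition \ref{recProp} and Theorem \ref{mainThm} in the literature.

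The paper is arranged as follows. Section 2 collects the facts we quote about Jack polynomials and recalls the definition of $Y_\lambda$. Section 3 contains the recurrence relation, and Section 4 completes the proof of orthogonality. The norms are computed in Section 5, and Section 6 comments on the scope of the method.

\section{Preliminaries}
This section fixes notation and lists everything that is quoted in the proof of orthogonality. Throughout, $a$ is real and $\kappa\geq 0$.

\subsection{Partitions and Jack polynomials}
Partitions have at most $n$ parts. We identify $\lambda$ with its diagram, the set of boxes $(i,j)$ with $1\leq j\leq\lambda_i$, and write $|\lambda|$ for the number of boxes. The notation $\lambda\pm b$ is used only when adding or removing the box $b$ gives a partition. We set
\begin{equation*}
	\epsilon_{(i,j)}=a+2(j-1)+2\kappa(n-i),\qquad
	e_\lambda=\sum_{b\in\lambda}\epsilon_b=\sum_{i=1}^n\lambda_i\big(\lambda_i-1+a+2\kappa(n-i)\big).
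\end{equation*}
Let $p_1=x_1+\cdots+x_n$ and $E_0=\sum_i\partial/\partial x_i$, and define $D^J$ by $D^B=D^J+2E_0$. Note that $[E_0,p_1]=n$.

The monic Jack polynomials $P_\lambda$, with Jack parameter $1/\kappa$, form a homogeneous basis of the symmetric polynomials. They are unitriangular in the monomial symmetric polynomials with respect to the dominance order, so $P_\lambda$ has degree $\lambda_1$ in each variable. Their coefficients are rational functions of $\kappa$ with no poles in $[0,\infty)$. They satisfy
\begin{align}
	D^JP_\lambda&=e_\lambda P_\lambda,\label{eigen}\\
	p_1P_\lambda&=\sum_b\psi_{\lambda+b/\lambda}P_{\lambda+b},\label{up}\\
	E_0P_\lambda&=\sum_b\varphi_{\lambda/\lambda-b}P_{\lambda-b},\label{down}
\end{align}
with $\psi_{\lambda+b/\lambda}\neq0$ for $\kappa>0$. For \eqref{eigen} and the Pieri rule \eqref{up} see Stanley \cite{Sta89} or Chapter VI of Macdonald \cite{Mac95}. For \eqref{down} see Kaneko \cite{Kan93} or Lassalle \cite{Las98}. By unitriangularity, the coefficients $\psi$ and $\varphi$ are also rational in $\kappa$ with no poles in $[0,\infty)$. Their values play no role before Section 5.

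\subsection{The multivariable Bessel polynomials}
Suppose that $e_\mu\neq e_\lambda$ for all $\mu\subsetneq\lambda$. Following \cite{Hal09}, let $Y_\lambda$ be the unique polynomial such that
\begin{equation*}
	Y_\lambda=\sum_{\mu\subseteq\lambda}u_{\lambda\mu}P_\mu,\qquad u_{\lambda\lambda}=1,\qquad D^BY_\lambda=e_\lambda Y_\lambda.
\end{equation*}
It exists because, by \eqref{eigen} and \eqref{down}, the eigenvalue equation amounts to the recursion
\begin{equation}\label{recursion}
	(e_\lambda-e_\mu)u_{\lambda\mu}=2\sum_{b\in\lambda\setminus\mu}\varphi_{\mu+b/\mu}\,u_{\lambda,\mu+b}.
\end{equation}

We call $(a,\kappa)$ \emph{generic} if $1$, $a$ and $\kappa$ are linearly independent over $\mathbb{Q}$. Such pairs are dense, and for them
\begin{equation}\label{generic}
	e_\lambda=e_\mu\ \Rightarrow\ |\lambda|=|\mu|,\qquad\qquad \epsilon_b=\epsilon_c\ \Rightarrow\ b=c.
\end{equation}
In particular, all the $Y_\lambda$ are then defined, and they form a basis of the symmetric polynomials.

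\section{A recurrence relation}
We now determine which Bessel polynomials can occur in $p_1Y_\mu$. A priori, a term could arise by adding one box to $\mu$ and removing some others. The following proposition rules this out.

\begin{proposition}\label{recProp}
For generic $(a,\kappa)$ there are coefficients $\gamma_{\mu\tau}$ such that
\begin{equation}\label{rec}
	p_1Y_\mu=\sum_b\psi_{\mu+b/\mu}Y_{\mu+b}+\sum_{\tau\subseteq\mu}\gamma_{\mu\tau}Y_\tau.
\end{equation}
\end{proposition}

\begin{proof}
Write $p_1Y_\mu=\sum_\tau\gamma_{\mu\tau}Y_\tau$. Comparing terms of top degree with \eqref{up}, we see that the terms with $|\tau|>|\mu|$ are as stated. It remains to show that $\gamma_{\mu\tau}=0$ if $|\tau|\leq|\mu|$ and $\tau$ contains a box $b\notin\mu$.

Let $V$ be the span of the $P_\sigma$ with $b\notin\sigma$. By triangularity, $V$ is also the span of the $Y_\sigma$ with $b\notin\sigma$. From \eqref{eigen}, \eqref{up} and $[E_0,p_1]=n$ we get
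\begin{equation*}
	\big([D^B,p_1]-\epsilon_bp_1\big)P_\sigma=2nP_\sigma+\sum_d(\epsilon_d-\epsilon_b)\psi_{\sigma+d/\sigma}P_{\sigma+d}.
\end{equation*}
The term with $d=b$ vanishes, so $[D^B,p_1]-\epsilon_bp_1$ preserves $V$. Applying this operator to $Y_\mu\in V$, we find that
\begin{equation*}
	\sum_\sigma(e_\sigma-e_\mu-\epsilon_b)\gamma_{\mu\sigma}Y_\sigma\in V.
\end{equation*}
Since $b\in\tau$, it follows that $(e_\tau-e_\mu-\epsilon_b)\gamma_{\mu\tau}=0$. The coefficient of $a$ in the first factor is $|\tau|-|\mu|-1\neq0$. By genericity this factor is non-zero, and hence $\gamma_{\mu\tau}=0$.
\end{proof}

\section{Orthogonality}
For a non-negative integer $m$, let $\Omega_m$ be the convex set of pairs $(a,\kappa)$ satisfying \eqref{range}. We begin with two routine analytic facts. The first allows us to work with convenient parameter values.

\begin{lemma}\label{analyticLemma}
Let $\lambda_1,\mu_1\leq m$. Then $Y_\lambda$ and $Y_\mu$ are defined and square integrable for all $(a,\kappa)\in\Omega_m$. Moreover, $\langle Y_\lambda,Y_\mu\rangle$ is continuous on $\Omega_m$ and real analytic in its interior.
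\end{lemma}

\begin{proof}
On $\Omega_m$ we have $\epsilon_b<0$ for each box $b$ in the first $m$ columns. Hence $e_\lambda-e_\sigma<0$ for $\sigma\subsetneq\lambda$. By \eqref{recursion}, $Y_\lambda$ is defined, and its coefficients are rational in $(a,\kappa)$ with no poles in $\Omega_m$. Its degree in each variable is at most $m$. The same holds for $Y_\mu$.

If $x^\alpha$ is a monomial with all $\alpha_i\leq 2m$, then $|x_i-x_j|\leq(1+x_i)(1+x_j)$ gives
\begin{equation}\label{bound}
	x^\alpha W\leq\prod_{i=1}^n(1+x_i)^{2m+2\kappa(n-1)}x_i^{a-2}e^{-2/x_i}.
\end{equation}
The right hand side is integrable on $\mathbb{R}^n_+$, locally uniformly for $(a,\kappa)\in\Omega_m$. For complex parameters, $|W|$ depends only on their real parts. By dominated convergence, $\int x^\alpha W\,dx$ is therefore continuous on $\Omega_m$, and holomorphic where $(\operatorname{Re}a,\operatorname{Re}\kappa)$ lies in the interior of $\Omega_m$.
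\end{proof}

\begin{lemma}\label{symLemma}
Let $(a,\kappa)\in\Omega_M$ with $\kappa>1$. Then $\langle D^Bf,g\rangle=\langle f,D^Bg\rangle$ for all symmetric polynomials $f,g$ of degree at most $M$.
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$. The weight $W$ is $C^1$ on $\mathbb{R}^n_+$, and logarithmic differentiation shows that $WD^Bf=\sum_i\partial_i(x_i^2W\partial_if)$. The function $x_i^2Wg\,\partial_if$ tends to zero as $x_i\to0$. It also does so as $x_i\to\infty$, where it is $O(x_i^{a+2\kappa(n-1)+2M-1})$. Since $2\kappa-1>0$, its $x_i$-derivative is bounded by a constant times the right hand side of \eqref{bound} with $m=M$. We may thus integrate by parts, and obtain
\begin{equation*}
	\langle D^Bf,g\rangle=-\sum_{i=1}^n\int_{\mathbb{R}^n_+}x_i^2(\partial_if)(\partial_ig)W\,dx.
\end{equation*}
This is symmetric in $f$ and $g$.
\end{proof}

We can now prove the main result. Since $\lambda_1\leq|\lambda|$, it contains Theorem 7.1 of \cite{Hal09}.

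\begin{theorem}\label{mainThm}
Let $\kappa\geq0$ and $a<1-2m-2\kappa(n-1)$. Then the polynomials $Y_\lambda$ with $\lambda_1\leq m$ are pairwise orthogonal with respect to $\langle\cdot,\cdot\rangle$.
\end{theorem}

\begin{proof}
Put $M=nm+1$, so that the partitions in question have fewer than $M$ boxes. The generic points of $\Omega_M$ with $\kappa>1$ are dense in a non-empty open subset of $\Omega_m$. By Lemma \ref{analyticLemma} it is enough to treat such a point. We show by induction on $|\nu|<M$ that
\begin{equation*}
	\langle Y_\nu,Y_\mu\rangle=0\quad\text{for all }\mu\neq\nu\text{ with }|\mu|\leq M.
\end{equation*}

By Lemma \ref{symLemma}, Bessel polynomials of degree at most $M$ with different eigenvalues are orthogonal. We may therefore assume that $e_\mu=e_\nu$. Then $|\mu|=|\nu|$ by \eqref{generic}, so $\nu$ is not empty, and we can write $\nu=\lambda+c$. By \eqref{rec} and \eqref{generic}, the only term of $p_1Y_\lambda$ with eigenvalue $e_\nu$ is $\psi_{\nu/\lambda}Y_\nu$. Hence
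\begin{equation*}
	\psi_{\nu/\lambda}\langle Y_\nu,Y_\mu\rangle=\langle p_1Y_\lambda,Y_\mu\rangle=\langle Y_\lambda,p_1Y_\mu\rangle.
\end{equation*}
Now $\lambda\not\subseteq\mu$, for otherwise $\mu=\lambda+b$ with $\epsilon_b=\epsilon_c$, which forces $\mu=\nu$. Thus, by \eqref{rec}, $Y_\lambda$ does not occur in $p_1Y_\mu$. The induction hypothesis for $\lambda$ gives $\langle Y_\lambda,p_1Y_\mu\rangle=0$. Since $\psi_{\nu/\lambda}\neq0$, we conclude that $\langle Y_\nu,Y_\mu\rangle=0$.
\end{proof}

\begin{remark}
The degree of $Y_\lambda$ in $x_1$ is exactly $\lambda_1$. Integrating in $x_1$, we see that $Y_\lambda$ can be square integrable only if $(a,\kappa)\in\Omega_{\lambda_1}$. For $\kappa\geq0$, the theorem therefore covers all square integrable Bessel polynomials.
\end{remark}

\section{Norms}
The proof of orthogonality is complete. In this section we compute $N_\lambda=\langle Y_\lambda,Y_\lambda\rangle$, and for this we need the values of the coefficients in \eqref{up} and \eqref{down}. Set $\ell_j=\ell_j(\lambda)=\lambda_j+\kappa(n-j)$ and
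\begin{equation*}
	h(t)=\frac{(t+\kappa)(t+1-\kappa)}{t(t+1)}=1+\kappa(1-\kappa)\left(\frac1t-\frac1{t+1}\right),
\end{equation*}
so that $h(t)=h(-1-t)$. If $\nu=\lambda+c$ with $c$ in row $i$, then $\epsilon_c=a+2\ell_i$ and
\begin{equation}\label{coeffs}
	\psi_{\nu/\lambda}=\prod_{j<i}h(\ell_i-\ell_j),\qquad
	\varphi_{\nu/\lambda}=(\ell_i+1)\prod_{j>i}h(\ell_i-\ell_j).
\end{equation}
The first formula is the Jack limit of (6.24)(iv) in Chapter VI of \cite{Mac95}. For the second see \cite{Las98}.

\begin{remark}
The second formula, together with \eqref{down}, can also be checked from the Pieri rule. Extend $P_\lambda$ to weakly decreasing integer sequences by $P_{\lambda-(1^n)}=P_\lambda/(x_1\cdots x_n)$, which preserves \eqref{eigen}, and let $p_{-1}=\sum_i x_i^{-1}$. The Pieri rule for the elementary symmetric polynomial of degree $n-1$ says that $p_{-1}P_\nu$ is the sum of the terms $\prod_{j>i}h(\ell_i-\ell_j)P_\lambda$, where $\lambda$ arises by lowering one part $\nu_i$ by one. The identity $2E_0=(2-a)p_{-1}-[D^J,p_{-1}]$ then supplies the factor $\ell_i+1$.
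\end{remark}

The norms are governed by the following coefficients in \eqref{rec}.

\begin{lemma}\label{gammaLemma}
Let $(a,\kappa)$ be generic, and let $\nu=\lambda+c$ with $c$ in row $i$. Then
\begin{equation*}
	\gamma_{\nu\lambda}=\varphi_{\nu/\lambda}\,\frac{4(1-a-\ell_i)}{\epsilon_c^2(\epsilon_c^2-1)}\prod_{j\neq i}h(-a-\ell_i-\ell_j).
\end{equation*}
\end{lemma}

\begin{proof}
Decompose $p_1=\sum_dR_d$ and $2E_0=\sum_dF_d$ according to \eqref{up} and \eqref{down}, where $R_d$ adds and $F_d$ removes the box $d$. For $b\neq d$, the polynomial $[R_b,F_d]P_\sigma$ is either zero or a multiple of the Jack polynomial whose diagram is $\sigma$ with $b$ added and $d$ removed. This diagram determines $b$ and $d$. Since $[p_1,2E_0]$ is a scalar, it follows that $[R_b,F_d]=0$.

Consequently $w_d:=[p_1,F_d]=[R_d,F_d]$ is diagonal in the Jack basis. Its eigenvalue on $P_\sigma$ is
\begin{equation*}
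	w_d(\sigma)=\begin{cases}
		2\psi_{\sigma/\sigma-d}\,\varphi_{\sigma/\sigma-d}&\text{if $d$ can be removed from $\sigma$},\\
		-2\psi_{\sigma+d/\sigma}\,\varphi_{\sigma+d/\sigma}&\text{if $d$ can be added to $\sigma$},\\
		0&\text{otherwise}.
	\end{cases}
\end{equation*}

Two steps of \eqref{recursion} give $Y_\sigma=(1+A_1+A_2)P_\sigma$ up to terms of degree less than $|\sigma|-2$, where
\begin{equation*}
	A_1=\sum_b\frac{F_b}{\epsilon_b},\qquad A_2=\sum_{b,d}\frac{F_dF_b}{\epsilon_b(\epsilon_b+\epsilon_d)}.
\end{equation*}
Insert this in \eqref{rec} with $\mu=\nu$. The terms of degree $|\nu|$ give $\gamma_{\nu\nu}P_\nu=[p_1,A_1]P_\nu$. Those of degree $|\nu|-1$ then give
\begin{equation*}
	\sum_b\gamma_{\nu,\nu-b}P_{\nu-b}=\big([p_1,A_2]-A_1[p_1,A_1]\big)P_\nu.
\end{equation*}
The operator on the right equals
\begin{equation*}
	\sum_{b,d}\left(\frac{w_dF_b}{\epsilon_b(\epsilon_b+\epsilon_d)}+\frac{F_bw_d}{\epsilon_d(\epsilon_b+\epsilon_d)}-\frac{F_bw_d}{\epsilon_b\epsilon_d}\right)=\sum_{b,d}\frac{[w_d,F_b]}{\epsilon_b(\epsilon_b+\epsilon_d)}.
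\end{equation*}
Taking the coefficient of $P_\lambda$, we obtain
\begin{equation}\label{gammaSum}
	\gamma_{\nu\lambda}=\frac{2\varphi_{\nu/\lambda}}{\epsilon_c}\sum_d\frac{w_d(\lambda)-w_d(\nu)}{\epsilon_c+\epsilon_d}.
\end{equation}

To evaluate the sum we use the partial fraction expansion
\begin{equation*}
	(t+1)\prod_{j=1}^nh\big(t-\ell_j(\sigma)\big)=t+1-\kappa(1-\kappa)\sum_d\frac{w_d(\sigma)}{2t+a-\epsilon_d}.
\end{equation*}
Indeed, the left hand side is $t+1+O(1/t)$ at infinity and has at most simple poles, at $t=\ell_j(\sigma)$ and $t=\ell_j(\sigma)-1$. These points correspond to adding and removing a box in row $j$, and the residues agree by \eqref{coeffs}. When the box cannot be added or removed, the residue vanishes, because it contains one of the factors $h(-\kappa)=0$, $h(\kappa-1)=0$ or $\ell_n(\sigma)=0$.

Set $t=-a-\ell_i$, so that $2t+a=-\epsilon_c$, and subtract the expansion for $\sigma=\nu$ from that for $\sigma=\lambda$. The sum in \eqref{gammaSum} becomes
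\begin{equation*}
	(1-a-\ell_i)\,\frac{h(-\epsilon_c)-h(-\epsilon_c-1)}{\kappa(1-\kappa)}\prod_{j\neq i}h(-a-\ell_i-\ell_j).
\end{equation*}
The fraction equals $2/\big(\epsilon_c(\epsilon_c^2-1)\big)$, which proves the lemma.
\end{proof}

To state the result, let
\begin{equation*}
	G(t)=\frac{\Gamma(t+\kappa)\Gamma(t+1-\kappa)}{\Gamma(t)\Gamma(t+1)},
\end{equation*}
which satisfies $G(t+1)=h(t)G(t)$. The following is the formula in Proposition 7.1 of \cite{Hal09}, in the larger range of Theorem \ref{mainThm}.

\begin{proposition}
Let $(a,\kappa)\in\Omega_m$ and $\lambda_1\leq m$. Then
\begin{multline}\label{norm}
	N_\lambda=n!\,2^{2|\lambda|+\kappa n(n-1)+(a-1)n}\prod_{i<j}\frac{G(\ell_i-\ell_j)}{G(1-a-\ell_i-\ell_j)}\\
	\times\prod_{i=1}^n\frac{\Gamma(\ell_i+1)\Gamma(1-a-2\ell_i)\Gamma(2-a-2\ell_i)}{\Gamma(2-a-\ell_i)},
\end{multline}
where at $\kappa=0$ the right hand side is understood as a limit.
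\end{proposition}

\begin{proof}
In the interior of $\Omega_m$ all the Gamma functions have positive arguments. By Lemma \ref{analyticLemma} we may again assume that $(a,\kappa)$ is a generic point of $\Omega_{nm+1}$. For $\nu=\lambda+c$ with $c$ in row $i$ and $\nu_1\leq m$, Theorem \ref{mainThm} and \eqref{rec} give
\begin{equation*}
	\psi_{\nu/\lambda}N_\nu=\langle p_1Y_\lambda,Y_\nu\rangle=\langle Y_\lambda,p_1Y_\nu\rangle=\gamma_{\nu\lambda}N_\lambda.
\end{equation*}
By \eqref{coeffs} and Lemma \ref{gammaLemma},
\begin{equation*}
	\frac{N_\nu}{N_\lambda}=\frac{4(\ell_i+1)(1-a-\ell_i)}{\epsilon_c^2(\epsilon_c^2-1)}\,\frac{\prod_{j>i}h(\ell_i-\ell_j)}{\prod_{j<i}h(\ell_i-\ell_j)}\prod_{j\neq i}h(-a-\ell_i-\ell_j).
\end{equation*}
The right hand side of \eqref{norm} changes by the same factor under $\ell_i\mapsto\ell_i+1$. It thus remains to check \eqref{norm} for $\lambda=\emptyset$.

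The Laguerre case of Selberg's integral (see \cite{FW08}) states that, for $s,\kappa>0$,
\begin{equation*}
	\int_{\mathbb{R}_+^n}\prod_{i=1}^ny_i^{s-1}e^{-y_i}\prod_{i<j}|y_i-y_j|^{2\kappa}dy=n!\prod_{p=0}^{n-1}\frac{\Gamma((p+1)\kappa)\Gamma(s+p\kappa)}{\Gamma(\kappa)}.
\end{equation*}
Substituting $y_i=2/x_i$ shows that $N_\emptyset$ is $2^{\kappa n(n-1)+(a-1)n}$ times this integral with $s=1-a-2\kappa(n-1)$. In \eqref{norm} with $\lambda=\emptyset$, the product over $j>i$ telescopes, and the index $i=n-p$ contributes in total
\begin{equation*}
	\frac{\Gamma((p+1)\kappa)}{\Gamma(\kappa)}\cdot\frac{\Gamma(1-a-2p\kappa)\Gamma(1-a-(2p-1)\kappa)}{\Gamma(1-a-(p-1)\kappa)}.
\end{equation*}
The product of the second factors over $p=0,\ldots,n-1$ is
\begin{equation*}
	\prod_{r=n-1}^{2n-2}\Gamma(1-a-r\kappa)=\prod_{p=0}^{n-1}\Gamma(s+p\kappa),
\end{equation*}
as required.
\end{proof}

\section{Concluding remarks}
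We have not rederived the higher order eigenoperators or the higher recurrence relations in Sections 5 and 6 of \cite{Hal09}. The arguments above show that orthogonality and the norm formula are independent of them.

Proposition \ref{recProp} and the induction in Theorem \ref{mainThm} use just two algebraic properties of $D^B-D^J$: it removes one box from a Jack polynomial, and its commutator with $p_1$ is diagonal in the Jack basis. Both properties also hold for
\begin{equation*}
	D_1=\sum_{i=1}^nx_i\frac{\partial^2}{\partial x_i^2}+2\kappa\sum_{i\neq j}\frac{x_i}{x_i-x_j}\frac{\partial}{\partial x_i},
\end{equation*}
since $2D_1=[E_0,D^J]-aE_0$ and $[D_1,p_1]=2\sum_ix_i\partial/\partial x_i+\kappa n(n-1)$. These two steps therefore apply equally to $D^J-D_1-\beta E_0$, with $\beta$ a further parameter, which is the eigenoperator of the $BC_n$ Jacobi polynomials in algebraic coordinates.

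\begin{thebibliography}{Mac95}

\bibitem[Boc29]{Boc29} S.~Bochner, \emph{\"Uber Sturm-Liouvillesche Polynomsysteme}, Math. Z. \textbf{29} (1929), 730--736.

\bibitem[vD99]{vD99} J.~F.~van Diejen, \emph{Properties of some families of hypergeometric orthogonal polynomials in several variables}, Trans. Amer. Math. Soc. \textbf{351} (1999), 233--270.

\bibitem[FW08]{FW08} P.~J.~Forrester and S.~O.~Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. \textbf{45} (2008), 489--534.

\bibitem[Hal09]{Hal09} M.~Halln\"as, \emph{Multivariable Bessel polynomials related to the hyperbolic Sutherland model with external Morse potential}, Int. Math. Res. Not. (2009), no.~9, 1573--1611. Numbering refers to arXiv:0807.4740.

\bibitem[Hal10]{Hal10} M.~Halln\"as, \emph{An orthogonality relation for multivariable Bessel polynomials}, Integral Transforms Spec. Funct. \textbf{21} (2010), 277--287.

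\bibitem[Hec91]{Hec91} G.~J.~Heckman, \emph{An elementary approach to the hypergeometric shift operators of Opdam}, Invent. Math. \textbf{103} (1991), 341--350.

\bibitem[HO87]{HO87} G.~J.~Heckman and E.~M.~Opdam, \emph{Root systems and hypergeometric functions I}, Compositio Math. \textbf{64} (1987), 329--352.

\bibitem[IM86]{IM86} V.~I.~Inozemtsev and D.~V.~Meshcheryakov, \emph{The discrete spectrum states of finite-dimensional quantum systems connected with Lie algebras}, Phys. Scripta \textbf{33} (1986), 99--104.

\bibitem[Kan93]{Kan93} J.~Kaneko, \emph{Selberg integrals and hypergeometric functions associated with Jack polynomials}, SIAM J. Math. Anal. \textbf{24} (1993), 1086--1110.

\bibitem[Ker00]{Ker00} S.~V.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000), 41--51.

\bibitem[Koo94]{Koo94} T.~H.~Koornwinder, \emph{Special functions associated with root systems: recent progress}, arXiv:math/9411227.

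\bibitem[KF49]{KF49} H.~L.~Krall and O.~Frink, \emph{A new class of orthogonal polynomials: the Bessel polynomials}, Trans. Amer. Math. Soc. \textbf{65} (1949), 100--115.

\bibitem[Las98]{Las98} M.~Lassalle, \emph{Coefficients binomiaux g\'en\'eralis\'es et polyn\^omes de Macdonald}, J. Funct. Anal. \textbf{158} (1998), 289--324.

\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Op89]{Op89} E.~M.~Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. \textbf{98} (1989), 1--18.

\bibitem[Pet11]{Pet11} L.~Petrov, \emph{$\mathfrak{sl}(2)$ operators and Markov processes on branching graphs}, arXiv:1111.3399.

\bibitem[SV14]{SV14} A.~N.~Sergeev and A.~P.~Veselov, \emph{Jack--Laurent symmetric functions for special values of parameters}, arXiv:1401.3802.

\bibitem[Sta88]{Sta88} R.~P.~Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

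\bibitem[Sta89]{Sta89} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem[Tsy17]{Tsy17} A.~Tsymbaliuk, \emph{The affine Yangian of $\mathfrak{gl}_1$ revisited}, Adv. Math. \textbf{304} (2017), 583--645.

\end{thebibliography}

\end{document}
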